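# Mapping cones of Cuntz–Pimsner algebras: an explicit KK-equivalence without the UCT, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** For certain finite-index bi-Hilbertian bimodules $E$ over a nuclear algebra $A$, Arici and Rennie studied an unbounded Kasparov module from the mapping cone of $A\subset\mathcal O_E$ to $A$. They proved that it is a KK-equivalence when $A$ is in the bootstrap class. We solve the two problems they left open, and replace all their hypotheses by the existence of one conditional expectation. This condition is necessary and sufficient for a cycle of their type to exist.

We also show that the equivalence fails for general correspondences. There is a unital exact algebra $A$, homotopy equivalent to $\mathbb C$, with a unital injective endomorphism for which the mapping cone is not KK-equivalent to $A$, Pimsner's KK-sequence is not exact, and $\mathcal O_E$ fails the UCT. The example comes from an increasing union of contractible C\*-algebras that is not KK-contractible.

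## 1. Introduction

### Setting

Throughout, $A$ is a separable C\*-algebra and $E$ is a countably generated correspondence over $A$ with nondegenerate left action $\phi$. We fix an ideal $J\subset A$ that $\phi$ maps injectively into the compact operators $\mathbb K(E)$.

Let $F=\bigoplus_{n\ge0}E^{\otimes n}$ be the Fock module. Let $\mathcal T$ be the Toeplitz algebra, generated by $A$ and the creation operators $T_\xi$. The relative Cuntz–Pimsner algebra $\mathcal O$ [MS] is defined by
$$0\to\mathbb K(FJ)\to\mathcal T\xrightarrow{\ \pi\ }\mathcal O\to0. \tag{1}$$
It contains $A$, and we put $S_\xi=\pi(T_\xi)$. The largest possible $J$ gives the Cuntz–Pimsner algebra $\mathcal O_E$ [Pi, Ka].

For an inclusion $X\subset X'$ put
$$M(X,X')=\{f\in C_0([0,\infty),X'):f(0)\in X\},\qquad SX=C_0((0,\infty),X).$$
We write $M=M(A,\mathcal O)$ and $\mathrm{ev}:M\to A$ for evaluation at $0$. The inclusion $\iota:J\to A$ and the module $E$ define classes $[\iota],[E]\in KK(J,A)$. Kasparov products are written from left to right.

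### Previous results

The inclusion $A\to\mathcal T$ is a KK-equivalence by Pimsner [Pi, Theorem 4.4]. For non-injective $\phi$ see [PSST, Lemma 2.1], whose proof does not use nuclearity. Consider the mapping cone of $\pi$,
$$M_\pi=\{(x,f)\in\mathcal T\oplus C_0([0,\infty),\mathcal O):f(0)=\pi(x)\},$$
and the homomorphisms
$$i:M\to M_\pi,\quad f\mapsto(f(0),f),\qquad\qquad \varepsilon:\mathbb K(FJ)\to M_\pi,\quad k\mapsto(k,0).$$
By the mapping cone sequences and the five lemma, $i$ is a KK-equivalence. If (1) is semisplit, for instance if $A$ is nuclear, then so is $\varepsilon$, by Cuntz and Skandalis [CS]. Whenever $[\varepsilon]$ is invertible we obtain an abstract equivalence
$$\delta=[i]\otimes[\varepsilon]^{-1}\otimes[FJ]\in KK(M,J).$$
Its restriction to $S\mathcal O$ is the boundary class of (1). The associated KK-sequences go back to [Pi], and are established for nuclear $A$ and general $J$ in [PSST].

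The best explicit result I know is that of Arici and Rennie [AR, Theorem 6.2]. They assume that $A$ is nuclear, that $J=A$, and that $E$ is full and bi-Hilbertian of finite right Watatani index. They also impose two conditions, Assumptions 1 and 2, on the asymptotics of the indices of $E^{\otimes n}$. They take the unbounded representative $D$ of (1) from [RRS1, GMR] and its Atiyah–Patodi–Singer (APS) lift $\hat D$ to $M$ from [CPR]. They prove that $[\hat D]$ induces an isomorphism in K-theory, and is a KK-equivalence if $A$ is in the bootstrap class. The bootstrap restriction reappears in [RRS2].

Two problems are left open in [AR].

1. Does $\hat D$ represent $\delta$? [AR, Remark 4.1]
2. They construct $[W]\in KK(A,M)$ with $[W]\otimes[\hat D]=-1_A$. Is $[\hat D]\otimes[W]=-1_M$? [AR, §6.2]

### New results

We first construct an analogue of $W$ for every correspondence.

**Theorem A.** *The explicit Kasparov module of Section 2 defines a class $\omega\in KK(J,M)$ with*
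$$\omega\otimes[i]=[FJ]^{-1}\otimes[\varepsilon],\qquad \omega\otimes[\mathrm{ev}]=[\iota]-[E].$$
*It always induces an isomorphism in K-theory. It is a KK-equivalence if and only if $\varepsilon$ is, and then $\omega=\delta^{-1}$.*

Next we isolate the cycles to which the APS construction applies. An operator is *Lipschitz* for $D$ if it and its adjoint preserve $\operatorname{dom}D$ and have bounded commutators with $D$.

**Definition.** An *adapted cycle* is an odd unbounded Kasparov $(\mathcal O,J)$-module $(\Xi,\sigma,D)$ with a decomposition $\Xi=FJ\oplus\Xi_-$ satisfying the following conditions. Here $Q$ is the projection onto $FJ$.

- **(a1)** $D=D_+\oplus D_-$ with $D_+\ge0\ge D_-$.
- **(a2)** $[Q,\sigma(\pi(x))]$ and $Q\sigma(\pi(x))Q-x|_{FJ}$ are compact for all $x\in\mathcal T$.
- **(a3)** $\sigma(a)$ restricts to the left action of $a$ on $FJ$ for all $a\in A$, and the Lipschitz elements of $A$ are dense in $A$.

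The cycle used in [AR] is adapted, by its construction and [AR, Theorems 3.4 and 3.7].

The *APS lift* of an adapted cycle is the closure of
$$\hat D=\begin{pmatrix}0&-\partial_t+D\\ \partial_t+D&0\end{pmatrix}\quad\text{on }L^2(\mathbb R_+)^2\otimes\Xi,$$
with initial domain
$$\mathcal C=\{(\eta_0,\eta_1)\in C_c^\infty([0,\infty))^2\odot\operatorname{dom}D:\ Q\eta_0(0)=0=(1-Q)\eta_1(0)\}.$$
The first summand is even, and $M$ acts pointwise through $\sigma$. The module in [CPR] has a further summand $\ker D$ of values at infinity. The algebra $M$ acts on it by zero, so it does not affect the class.

**Theorem B.** *An adapted cycle exists if and only if there is a conditional expectation of $\mathbb K(E)$ onto $\phi(J)$. In that case (1) is semisplit, and the APS lift of every adapted cycle is an unbounded Kasparov $(M,J)$-module with*
$$[\hat D]=-\delta,\qquad \omega\otimes[\hat D]=-1_J,\qquad[\hat D]\otimes\omega=-1_M.$$
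*Together with the identities of $A$ and $\mathcal O$, the class $-[\hat D]$ identifies the mapping cone sequences with Pimsner's sequences in both variables of KK.*

This answers both problems affirmatively, the first up to a sign that disappears on reversing the grading. In particular $[W]=\omega$.

The expectation exists in each of the following cases (see Section 4):

- every bi-Hilbertian bimodule of finite right index with injective left action;
- every countable graph, including those with sinks, sources and infinite valences;
- every unital endomorphism with a unital completely positive left inverse.

Nuclearity, the UCT, fullness and Assumptions 1 and 2 are not needed.

By Theorem A, $M$ and $J$ always have the same K-theory, so one might expect them always to be KK-equivalent. This is false, even when $A$ satisfies the UCT and $E$ is free of rank one.

**Theorem C.**

1. *There is a separable exact C\*-algebra $C$ with $KK(C,C)\neq0$ that is the closure of an increasing sequence of contractible C\*-subalgebras.*
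2. *There are a separable unital exact C\*-algebra $A$, homotopy equivalent to $\mathbb C$, and a unital injective endomorphism $\alpha$ of $A$ such that, for $E={}_\alpha A$ and $J=A$:*
   - *$M(A,\mathcal O_E)$ is not KK-equivalent to $A$;*
   - *$KK_*(A,C)=0$ but $KK(\mathcal O_E,C)\ne0$, so no choice of maps makes Pimsner's sequence for $KK(-,C)$ exact;*
   - *$\mathcal O_E$ does not satisfy the UCT.*

Part 1 shows that the Milnor $\varprojlim^1$ sequence for KK can fail for inductive systems with injective connecting maps. Part 2 shows that "nuclear" cannot be replaced by "exact" in the KK-sequences of [PSST] or in the UCT permanence result [Ka, Proposition 8.8]. I know of no earlier example of either phenomenon.

## 2. Proof of Theorem A

Let $p_0$ be the projection of $F$ onto $E^{\otimes0}=A$. Let $\psi:\mathbb K(E)\to\mathcal T$ be given on rank-one operators by $\psi(\Theta_{\xi,\eta})=T_\xi T_\eta^*$. For $a\in J$ put
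$$\kappa(a)=ap_0=a-\psi(\phi(a)).$$
Then $\kappa:J\to\mathbb K(FJ)$ is the inclusion of a full corner, and $[\kappa]=[FJ]^{-1}$.

The algebra $A$ acts nondegenerately by multipliers on each of $N=\mathcal T,\ S\mathcal O,\ M,\ M_\pi$. Define Hilbert $N$-modules
$$\mathcal E^+(N)=\overline{JN},\qquad\mathcal E^-(N)=\overline{JE}\otimes_AN.$$

The map $V:\mathcal E^-(\mathcal T)\to\mathcal E^+(\mathcal T)$, $\xi\otimes x\mapsto T_\xi x$, is an isometry commuting with the left action of $J$. We have $p_0T_\xi=0$, and $ab=a\psi(\phi(b))+\kappa(ab)$ for $a,b\in J$. Hence
$$\mathcal E^+(\mathcal T)=\operatorname{ran}V\oplus\overline{\kappa(J)\mathcal T},$$
and $V$ is adjointable. Inducing along the multiplier actions of $\mathcal T$ on $M_\pi$ and $S\mathcal O$ gives:

- an adjointable isometry $V_\pi:\mathcal E^-(M_\pi)\to\mathcal E^+(M_\pi)$, whose range has orthogonal complement $\overline{\varepsilon\kappa(J)M_\pi}$;
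- a unitary $U:\mathcal E^-(S\mathcal O)\to\mathcal E^+(S\mathcal O)$.

Bounded continuous functions $h$ on $[0,\infty)$ are central multipliers of $M$ and $M_\pi$, with $h(x,f)=(h(0)x,hf)$. Let $g(t)=t(1+t^2)^{-1/2}$. Multiplication by $g^{1/2}$ maps $\mathcal E^\pm(M)$ into $\mathcal E^\pm(S\mathcal O)$. Thus $G=g^{1/2}Ug^{1/2}$ is an adjointable operator $\mathcal E^-(M)\to\mathcal E^+(M)$. It commutes with $J$ and satisfies
$$G(\xi\otimes f)=gS_\xi f,\qquad G^*G=g^2,\qquad GG^*=g^2.$$

For $a\in J$ and $h\in C_0([0,\infty))$, the operator $ha$ is compact on $\mathcal E^\pm(N)$ when $N=M$ or $M_\pi$. To see this, write $h=h_1\bar h_2$. On $\mathcal E^+$ we have $hbc^*=\Theta_{h_1b,h_2c}$ for $b,c\in J$. For $\mathcal E^-$, note that $a$ acts compactly on $\overline{JE}$, and
$$h(\Theta_{\xi b,\eta c}\otimes1)=\Theta_{\xi\otimes h_1b,\ \eta\otimes h_2c}\qquad(b,c\in A).$$
We may therefore define
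$$\omega=\left[\mathcal E^+(M)\oplus\mathcal E^-(M),\ \begin{pmatrix}0&G\\G^*&0\end{pmatrix}\right]\in KK(J,M).$$
Since $g(0)=0$, evaluation at $0$ gives $\omega\otimes[\mathrm{ev}]=[\iota]-[E]$.

The class $\omega\otimes[i]$ is given by the operator $gV_\pi$ between the modules $\mathcal E^\mp(M_\pi)$. Put $g_s=(1-s)g+s$ for $0\le s\le1$. Then $1-g_s^2$ vanishes at infinity. Also $a(1-V_\pi V_\pi^*)$ is left multiplication by $\varepsilon\kappa(a)$, which is compact. So $g_sV_\pi$ is an operator homotopy.

At $s=1$ the cycle is the sum of a degenerate cycle and $(\overline{\varepsilon\kappa(J)M_\pi},0)$. Hence $\omega\otimes[i]=[\kappa]\otimes[\varepsilon]$. The remaining assertions follow because $[i]$ and $[\kappa]$ are invertible, and $\varepsilon$ induces an isomorphism in K-theory by excision. ∎

## 3. The class of the APS lift

Fix an adapted cycle. We extend $\hat D$ to a larger mapping cone that is KK-equivalent to an algebra of compact-operator-valued functions. On that algebra its class is determined by a scalar index computation.

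### Step 1: a larger mapping cone

By (a2), the map $x\mapsto(\pi(x),x|_{FJ})$ identifies
$$\mathcal T\cong\{(b,R)\in\mathcal O\oplus\mathbb L(FJ):R-Q\sigma(b)Q\text{ is compact}\}. \tag{2}$$
So $b\mapsto(b,Q\sigma(b)Q)$ is a completely positive section of (1), and $\delta$ is defined. Put
$$\mathcal O'=\{(b,R)\in\mathcal O\oplus\mathbb L(\Xi):R-\sigma(b)\in\mathbb K(\Xi)\},$$
$$A'=\{(b,R)\in\mathcal O':[R,Q]=0\},\qquad M'=M(A',\mathcal O').$$
The formula $\mathbb E(b,R)=(b,\,QRQ+(1-Q)R(1-Q))$ defines a conditional expectation $\mathcal O'\to A'$.

By (a3), the map $f\mapsto(f,\sigma\circ f)$ is a homomorphism $i':M\to M'$. By (2), the map $(b,R)\mapsto(b,R|_{FJ})$ is a homomorphism $A'\to\mathcal T$. Together with the projection $\mathcal O'\to\mathcal O$ it defines $r:M'\to M_\pi$. Condition (a3) gives $r\circ i'=i$.

There is an extension
$$0\to M_0\to M'\to C_0([0,\infty),\mathcal O)\to0,$$
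where
$$M_0=\{f\in C_0([0,\infty),\mathbb K(\Xi)):[f(0),Q]=0\}.$$
It has a completely positive section, sending $f$ to
$$t\mapsto e^{-t}\,\mathbb E(y(t))+(1-e^{-t})\,y(t),\qquad y(t)=(f(t),\sigma(f(t))).$$
The quotient is contractible. Therefore
$$\text{restriction }KK(M',J)\to KK(M_0,J)\text{ is an isomorphism.} \tag{3}$$
Finally, $r|_{M_0}=\varepsilon\circ\mathrm{ev}_+$, where $\mathrm{ev}_+(f)=f(0)|_{FJ}\in\mathbb K(FJ)$.

### Step 2: analysis of the lift

**Lemma 3.1.** *$\hat D$ is self-adjoint and regular, and defines unbounded Kasparov modules for $M'$ and for $M$.*

*Proof.* On $\mathcal H=L^2(\mathbb R_+)^2$, for $\lambda\in\mathbb R$, let
$$d_\lambda^\pm=\begin{pmatrix}0&-\partial_t+\lambda\\\partial_t+\lambda&0\end{pmatrix},\qquad\operatorname{dom}d^+_\lambda=H^1_0\oplus H^1,\quad\operatorname{dom}d^-_\lambda=H^1\oplus H_0^1.$$
These operators are self-adjoint. Let $\Sigma$ be the disjoint union of $\Sigma_+=[0,\infty)$ and $\Sigma_-=(-\infty,0]$, and write $d_\lambda=d^\pm_\lambda$ for $\lambda\in\Sigma_\pm$. Integration by parts gives
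$$\|d_\lambda u\|^2=\|u'\|^2+\lambda^2\|u\|^2+|\lambda|\,|u(0)|^2\qquad(\lambda\in\Sigma).$$
Hence $\mathcal R_\pm(\lambda)=(d_\lambda\pm\mathrm i)^{-1}$ defines an element of $C_0(\Sigma)\otimes\mathbb B(\mathcal H)$. By Rellich's lemma,
$$g\mathcal R_\pm\in C_0(\Sigma)\otimes\mathbb K(\mathcal H)\qquad\text{for all }g\in C_0([0,\infty)). \tag{4}$$

By (a1), the functional calculi of $D_+$ and $D_-$ give a nondegenerate representation $h\mapsto h(D)$ of $C_0(\Sigma)$ on $\Xi$. Write $\mathcal R_\pm(D)\in\mathbb L(\mathcal H\otimes\Xi)$ for the image of $\mathcal R_\pm$.

The boundary conditions make $\hat D$ symmetric on $\mathcal C$. Take $v\in\mathcal H$, $\zeta\in\Xi$, and $h\in C_c(\Sigma)$ supported in one component. The function $\lambda\mapsto h(\lambda)\mathcal R_\pm(\lambda)v$ is continuous for the $H^1$-norm. It is therefore a uniform $H^1$-limit of sums $\sum_jh_j(\lambda)u_j$. Here the $h_j$ are supported in a fixed compact subset of that component, and the $u_j$ are smooth, compactly supported and satisfy its boundary condition.

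The vectors $\sum_ju_j\otimes h_j(D)\zeta$ lie in $\mathcal C$ and converge to $\mathcal R_\pm(D)(v\otimes h(D)\zeta)$. Their images under $\hat D\pm\mathrm i$ converge to $v\otimes h(D)\zeta$. So $\hat D\pm\mathrm i$ have dense range. The closure is thus self-adjoint and regular [La, Chapter 9], with resolvents $\mathcal R_\pm(D)$.

If $(b,R)\in\mathcal O'$ and $h\in C_0(\Sigma)$, then $Rh(D)$ is compact. With (4), this shows that $f(\hat D\pm\mathrm i)^{-1}$ is compact for all $f\in C_0([0,\infty),\mathcal O')$.

Lipschitz elements are dense in $\mathcal O'$, because $h(D)kh'(D)$ is Lipschitz for compact $k$ and $h,h'\in C_c(\Sigma)$. Applying $\mathbb E$ shows that they are also dense in $A'$. So $M'$ is densely spanned by elements $g\otimes y$, where $g\in C_c^\infty([0,\infty))$, $y$ is Lipschitz, and either $g(0)=0$ or $y\in A'$. These elements preserve $\mathcal C$ and have bounded commutators with $\hat D$. By (a3), the same argument applies to $M$. ∎

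Put $\chi(x)=x(1+x^2)^{-1/2}$. We use the following standard perturbation fact. For self-adjoint $d$ and bounded self-adjoint $w$, the difference $\chi(d+w)-\chi(d)$ is a norm-convergent integral of operators
$$(d\pm\mathrm i\mu)^{-1}\,w\,(d+w\pm\mathrm i\mu)^{-1},\qquad\mu=\sqrt{1+s^2}. \tag{5}$$
This follows from $\chi(x)=\pi^{-1}\int_{\mathbb R}\operatorname{Re}(x+\mathrm i\sqrt{1+s^2})^{-1}\,ds$. In particular the difference is norm continuous in $w$.

### Step 3: the scalar model

Let $\mathfrak q=M(\mathbb C^2,M_2(\mathbb C))$, with $\mathbb C^2$ the diagonal, and put $\mathrm{ev}_{11}(f)=f(0)_{11}$. The operator $d=d^+_{-1}\oplus d^-_{-1}$ on $\mathcal H\otimes\mathbb C^2$ defines a class $[d]\in KK(\mathfrak q,\mathbb C)$.

**Lemma 3.2.** $[d]=-[\mathrm{ev}_{11}]$.

*Proof.* The algebra $\mathfrak q$ is of type I, with $K_1(\mathfrak q)=0$, and $\mathrm{ev}_{11}$ induces an isomorphism $K_0(\mathfrak q)\cong\mathbb Z$. By the UCT for $\mathfrak q$, it suffices to pair $[d]$ with a generator.

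Choose a smooth real function $\theta$ with $\theta(0)=0$ and $\theta(t)=\pi/2$ for $t\ge1$. Let $p(t)$ be the projection onto $n(t)=(\cos\theta(t),\sin\theta(t))$. Then $p\in\mathfrak q+\mathbb Ce_{22}$, and $\mathrm{ev}_{11}$ sends $[p]-[e_{22}]$ to $1$.

The operator $\partial_t-1:H^1\to L^2$ is bijective, with inverse $v\mapsto-\int_t^\infty e^{t-s}v(s)\,ds$. Its restriction to $H_0^1$ therefore has index $-1$. In particular $d$ is Fredholm. So there is a normalising function $\chi_0$ with $\chi_0(d)^2-1$ compact, and $\chi_0(d)$ is a Fredholm module for $\mathfrak q+\mathbb Ce_{22}$.

The operator $d'=pdp+(1-p)d(1-p)$ differs from $d$ by a compactly supported matrix function. By (5) and Rellich's lemma, $\chi_0(d)-\chi_0(d')$ is compact. The pairing is therefore
$$\operatorname{ind}\big(p(\partial_t-1)p\big)-\operatorname{ind}\big(e_{22}(\partial_t-1)e_{22}\big).$$
Since $\langle n,n'\rangle=0$ and $n(0)=(1,0)$, the first operator is unitarily equivalent to $\partial_t-1$ on $H^1_0$. The second is $\partial_t-1$ on $H^1$. The pairing equals $-1$. ∎

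### Step 4: identification of the class

Let $\hat D^0=d^+_{-1}\otimes Q+d^-_{-1}\otimes(1-Q)$. For $g\in C_0([0,\infty))$, (5) shows that
$$\Sigma_\pm\ni\lambda\mapsto g\big(\chi(d^\pm_\lambda)-\chi(d^\pm_{-1})\big)$$
is norm continuous with compact values. Consequently
$$(g\otimes kh(D))\big(\chi(\hat D)-\chi(\hat D^0)\big)$$
is compact for $k\in\mathbb K(\Xi)$ and $h\in C_c(\Sigma)$. The elements $g\otimes kh(D)$ densely span $C_0([0,\infty),\mathbb K(\Xi))$. Thus $\hat D$ and $\hat D^0$ define the same class on $M_0$.

Define an isometry $v:\Xi\to\mathbb C^2\otimes\Xi$ by $v\zeta=(Q\zeta,(1-Q)\zeta)$. Conjugation by $v$ maps $M_0$ into $\mathfrak q\otimes\mathbb K(\Xi)$. The range of $1\otimes v$ reduces $d\otimes1$, the restriction to this range is $\hat D^0$, and $M_0$ acts by zero on the complement.

So $[\hat D]|_{M_0}$ is the pullback of the exterior product of $[d]$ with $[\Xi]\in KK(\mathbb K(\Xi),J)$. Lemma 3.2 now gives
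$$[\hat D]|_{M_0}=-[\mathrm{ev}_+]\otimes[FJ].$$
Since $r|_{M_0}=\varepsilon\circ\mathrm{ev}_+$, the class $-[r]\otimes[\varepsilon]^{-1}\otimes[FJ]$ has the same restriction to $M_0$. By (3), it equals $[\hat D]$ in $KK(M',J)$. Pulling back along $i'$ yields
$$[\hat D]=-\delta\quad\text{in }KK(M,J).$$

By Theorem A, $-\omega$ is a two-sided inverse of $[\hat D]$, and $\delta\otimes([\iota]-[E])=[\mathrm{ev}]$. Also $\delta$ restricts on $S\mathcal O$ to the boundary class of (1). These identities give the isomorphism of exact sequences. It remains to prove the first sentence of Theorem B.

## 4. Existence of adapted cycles

A conditional expectation onto $\phi(J)$ amounts to a completely positive contraction
$$\Lambda:\mathbb K(E)\to J,\qquad\Lambda(\phi(a))=a\quad(a\in J).$$
Such a map is $J$-bilinear. Since it takes values in the ideal $J$, it is also $A$-bilinear.

### Necessity

Given an adapted cycle, let $w:J\to\Xi$ be the inclusion of the degree-zero summand of $FJ$. Put $\Lambda(k)=w^*\sigma(\pi\psi(k))w$. Since $\psi(k)$ vanishes on that summand, (a2) gives $\Lambda(k)\in\mathbb K(J)=J$. For $a\in J$ we have $\pi\psi(\phi(a))=a$, so (a3) gives $\Lambda(\phi(a))=a$.

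### Sufficiency: the representation

Given $\Lambda$, let $Y$ be the Hausdorff completion of the conjugate bimodule $\bar E$, with
$$a\bar\xi b=\overline{b^*\xi a^*},\qquad\langle\bar\xi,\bar\eta\rangle=\Lambda(\Theta_{\xi,\eta}).$$
This is a correspondence over $A$ with inner products in $J$. We have
$$\langle\xi\otimes\bar\eta,\ \xi'\otimes\bar\eta'\rangle=\Lambda(\Theta_{\xi,\eta}^*\Theta_{\xi',\eta'}).$$
So $E\otimes_AY$ is the Hausdorff completion of $\mathbb K(E)$ for the inner product $\Lambda(k^*k')$. The decomposition $\mathbb K(E)=\phi(J)\oplus\ker\Lambda$ gives an orthogonal decomposition of correspondences
$$E\otimes_AY=J\oplus Z.$$
The $J$-component of $\xi\otimes y$ is $\langle\bar\xi,y\rangle$.

With all tensor products over $A$, put
$$\Xi=FJ\ \oplus\ \bigoplus_{n\ge1}Y^{\otimes n}\ \oplus\bigoplus_{m,n\ge0}E^{\otimes m}\otimes Z\otimes Y^{\otimes n}. \tag{6}$$
Write $Y^{\otimes0}=J$, identified with the degree-zero summand of $FJ$. For $n\ge0$,
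$$E\otimes Y^{\otimes(n+1)}=\overline{JY^{\otimes n}}\oplus(Z\otimes Y^{\otimes n}).$$
These identifications, and the obvious ones on the other summands, give a bimodule isometry $\mathcal U:E\otimes\Xi\to\Xi$. Its range contains $J\Xi$.

Put $s_\xi\zeta=\mathcal U(\xi\otimes\zeta)$. This operator is the sum of two adjointable operators. One is a creation operator followed by a projection. The other is the annihilation operator
$$Y^{\otimes(n+1)}\to Y^{\otimes n},\qquad y\otimes\zeta\mapsto\langle\bar\xi,y\rangle\zeta.$$
Thus $\xi\mapsto s_\xi$ and the left action of $A$ form a Toeplitz representation of $E$.

For $a\in J$, the image of $\kappa(a)$ in this representation vanishes on $\operatorname{ran}\mathcal U$ and has range inside $\operatorname{ran}\mathcal U$. Hence the image of $\kappa(a^*)\kappa(a)$ is zero. The representation therefore descends to $\sigma:\mathcal O\to\mathbb L(\Xi)$.

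On $FJ$, the operators $\sigma(a)$ and $s_\xi$ restrict to $a$ and $T_\xi$. The only nonzero component of $Qs_\xi(1-Q)$ is $\langle\bar\xi,\cdot\rangle:Y\to J$, which is compact. This proves (a2) on generators, and hence on $\mathcal T$. It also proves the first part of (a3).

### Sufficiency: the operator

We use the method of Baaj and Julg [BJ]. Choose a dense sequence $(b_j)$ in $\mathcal O$ that is closed under adjoints and contains a dense subset of $A$. Choose a strictly positive $k\in\mathbb K(\Xi)$ commuting with $Q$.

By the usual convexity argument for quasicentral approximate units, there are continuous functions $f_n:[0,\infty)\to[0,1]$, vanishing near $0$ and equal to $1$ on $[1/n,\infty)$, such that
$$\|[f_n(k),\sigma(b_j)]\|+\|(1-f_n(k))[Q,\sigma(b_j)]\|\le2^{-n}\qquad(j\le n).$$
The function $\nu=\sum_n(1-f_n)$ is continuous on $(0,\infty)$ and tends to infinity at $0$. So $D=(2Q-1)\nu(k)$ is self-adjoint and regular, has compact resolvent, and satisfies (a1).

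The partial sums of $\sum_n(2Q-1)(1-f_n(k))$ converge to $D$ pointwise on its domain. Their commutators with each $\sigma(b_j)$ converge in norm. Hence every $b_j$ is Lipschitz, and the cycle is adapted. This completes the proof of Theorem B. ∎

### A closed formula

Suppose that $J=A$ and that $A$ acts compactly on $Y$. Then one can instead take
$$D=\begin{cases}m&\text{on }E^{\otimes m},\\-n&\text{on }Y^{\otimes n},\\-(m+n+2)&\text{on }E^{\otimes m}\otimes Z\otimes Y^{\otimes n}.\end{cases} \tag{7}$$
Indeed, $A$ acts compactly on each summand of (6) and $\mathcal O=\overline{\mathcal OA}$, so the resolvent is locally compact. The operator $D$ commutes with $A$, and $s_\xi$ is the sum of two bounded operators that shift its eigenvalues by $1$ and $-1$.

### Examples

**Bi-Hilbertian bimodules.** Let $E$ have finite right index $\mathrm e^\beta$ and injective left action, and take $J=A$. By [KPW], as recalled in [AR, §§2 and 3.2], $\mathrm e^\beta$ is a positive invertible central multiplier of $A$. Moreover, $\Theta_{\xi,\eta}\mapsto{}_A(\xi|\eta)$ extends to a positive bimodule map $\mathbb K(E)\to A$ that sends $\phi(a)$ to $\mathrm e^\beta a$. So
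$$\Lambda(\Theta_{\xi,\eta})=\mathrm e^{-\beta}\,{}_A(\xi|\eta)$$
is an expectation. Here the left inner product is normalised before tensor powers are formed, which is why no asymptotic assumption is needed. If the left index is also finite, formula (7) applies.

**Graphs.** For a countable graph, $A$ is the algebra of $c_0$-functions on the vertices, and $J$ is generated by the projections $p_v$ at a set of regular vertices. The $\phi(p_v)$ are nonzero orthogonal projections in $\mathbb K(E)$. Choose states $\tau_v$ on $\mathbb K(E)$ with $\tau_v(\phi(p_v))=1$, and put $\Lambda(k)=\sum_v\tau_v(k)p_v$. Nondegeneracy of $\phi$ shows that $\Lambda(k)\in J$.

**Endomorphisms.** For a unital endomorphism $\alpha$ and $E={}_\alpha A$, we have $\mathbb K(E)=A$. Any unital completely positive left inverse of $\alpha$ serves as $\Lambda$.

## 5. Proof of Theorem C

We construct a functor on KK that is continuous for increasing unions of ideals, but not for one particular increasing union of subalgebras.

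The use of a Kazhdan projection in the kernel of $\otimes_{\max}\to\otimes_{\min}$ is due to Skandalis [Sk]. We combine it with a sequence of twisted group algebras whose twists tend to the trivial one. Such sequences were used to obstruct completely positive liftings in [ISW].

### 5.1. The algebras

Fix an infinite hyperbolic group $\Gamma$ with property (T) and a class $c\in H^2(\Gamma;\mathbb Z)$ of infinite order. Such groups exist. At density between $1/3$ and $1/2$, random groups are infinite and hyperbolic, have aspherical presentations, and have property (T). These results are due to Gromov, Ollivier and Żuk; see [Ol, Chapter I] and [KoK]. An aspherical presentation with more relators than generators forces $b_2(\Gamma)>0$.

Let
$$1\to\langle z\rangle\cong\mathbb Z\to\tilde\Gamma\to\Gamma\to1$$
be the central extension with class $c$. A nonzero homomorphism $\tilde\Gamma\to\mathbb Z$ cannot vanish on $z$, because $\Gamma$ has (T). If it sent $z$ to $n\ne0$, then $nc=0$. So $\tilde\Gamma$ has finite abelianisation. By Serre's theorem [BHV, Theorem 1.7.11], a central extension of a (T) group has (T) if its abelianisation is finite. Thus $\tilde\Gamma$ has (T).

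Let $p\in C^*(\tilde\Gamma)$ be the Kazhdan projection. In every unitary representation it acts as the projection onto the invariant vectors.

Let $\bar\Gamma=\Gamma\cup\partial\Gamma$. We use two standard facts [BO, §5.3]:

- the left action of $\Gamma$ on $\bar\Gamma$ is amenable;
- for $f\in C(\bar\Gamma)$ and $g\in\Gamma$, the function $h\mapsto f(hg)-f(h)$ lies in $c_0(\Gamma)$.

Since $\langle z\rangle$ is amenable, the action of $\tilde\Gamma$ on $\bar\Gamma$ is also amenable [BO, Proposition 5.1.11]. Thus the full crossed product $C(\bar\Gamma)\rtimes\tilde\Gamma$ is nuclear.

For $k\ge1$ put $\zeta_k=e^{\mathrm i/k}$ and
$$\mathcal H_k=\{u:\tilde\Gamma\to\mathbb C:\ u(zh)=\bar\zeta_ku(h),\ |u|\in\ell^2(\Gamma)\}.$$
Define commuting representations by $(\lambda_k(g)u)(h)=u(g^{-1}h)$ and $(\rho_k(g)u)(h)=u(hg)$. Then $\lambda_k(z)=\zeta_k$ and $\rho_k(z)=\bar\zeta_k$. Let $C(\bar\Gamma)$ act by multiplication, put $\lambda=\bigoplus_k\lambda_k$, and define
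$$L=C^*(\lambda(\tilde\Gamma)),\qquad N=C^*(L,C(\bar\Gamma)),\qquad R_k=C^*(\rho_k(\tilde\Gamma)).$$
The algebra $N$ is a quotient of $C(\bar\Gamma)\rtimes\tilde\Gamma$, so it is nuclear.

Each $\zeta_k$ is isolated in the spectrum of $\lambda(z)$. Hence the projection $e_k$ onto $\mathcal H_k$ lies in $L$, and it is central in $N$. Put $L_k=e_kL$ and $N_k=e_kN$, and define
$$B_m=L+N_1+\dots+N_m,\qquad B=\overline{\bigcup_{m\ge1}B_m}\subset N.$$
These are C\*-algebras, and
$$e_kB=N_k\ \text{ for all }k,\qquad e_kB_m=L_k\ \text{ for }k>m. \tag{8}$$

Let $\mu_k:L_k\otimes_{\max}R_k\to\mathbb B(\mathcal H_k)$ be the multiplication map. By the second fact above, $N_k$ commutes with $R_k$ modulo compact operators. So, modulo compacts, $\mu_k$ factors through $N_k\otimes_{\max}R_k=N_k\otimes_{\min}R_k$. It follows that
$$\mu_k\big(\ker(L_k\otimes_{\max}R_k\to L_k\otimes_{\min}R_k)\big)\subset\mathbb K(\mathcal H_k). \tag{9}$$

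### 5.2. The functor

For a separable C\*-algebra $X$, let
$$\Phi(X)\subset\prod_k\,(X\otimes_{\max}R_k)$$
be the closed span of the elements $(x\otimes\rho_k(g))_k$, for $x\in X$ and $g\in\tilde\Gamma$. Let $I(X)\subset\Phi(X)$ be the ideal of elements whose $k$th coordinate vanishes in $X\otimes_{\min}R_k$ for every $k$. Define
$$H(X)=K_0(I(X)).$$

**Lemma 5.1.** *The functor $H$ factors through KK. If $X$ is the closure of an increasing sequence of hereditary subalgebras $X_m$, then $H(X)=\varinjlim H(X_m)$.*

*Proof.* A completely positive contraction $\theta:X\to X'$ induces contractions on maximal and minimal tensor products. It therefore induces a contraction $\Phi(\theta)$ that maps $I(X)$ into $I(X')$. Checking on the spanning elements shows that $\theta\mapsto\Phi(\theta)$ is continuous for the point-norm topologies. In particular $H$ is homotopy invariant.

Inclusions of hereditary subalgebras remain injective after taking maximal tensor products [BO, §3.6]. So $I(X_m)\subset I(X)$. Choose an approximate unit $(u_j)$ of $X$ in $\bigcup_mX_m$. The maps $x\mapsto u_jxu_j$ converge pointwise to the identity, and each takes values in some $X_m$. Hence $\bigcup_mI(X_m)$ is dense in $I(X)$. This proves the continuity assertion. Since $I(M_n(X))=M_n(I(X))$, it also shows that $H$ is stable.

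Now let $0\to X'\to X\xrightarrow{q}X''\to0$ be split by a homomorphism $s$. The map $\mathrm{id}-\Phi(sq)$ sends $\Phi(X)$ into its closed subalgebra $\Phi(X')$. So $\ker\Phi(q)=\Phi(X')$. Injectivity of the minimal tensor product gives $\Phi(X')\cap I(X)=I(X')$. Thus $I$ preserves split extensions, and $H$ is split exact.

By Higson's theorem [Hi], a homotopy invariant, stable, split exact functor factors through KK. ∎

**Lemma 5.2.** *There is $x\in H(B_1)$ whose image in every $H(B_m)$ is nonzero, but whose image in $H(B)$ is zero.*

*Proof.* Consider the unitary representation $g\mapsto(\lambda(g)\otimes\rho_k(g))_k$ of $\tilde\Gamma$ in $\Phi(L)$. Let $P=(P_k)_k$ be the image of $p$. From $zp=p$ we get
$$(\lambda(z)\otimes1)P_k=\zeta_kP_k.$$
Hence $P_k=(e_k\otimes1)P_k$ lies in the direct summand $L_k\otimes_{\max}R_k$.

The image of $P_k$ in $L_k\otimes_{\min}R_k$ is the projection onto the invariant vectors of $\lambda_k\otimes\rho_k$. The modulus of such a vector is an $\ell^2$-function on $\Gamma\times\Gamma$ invariant under a free action of the infinite group $\Gamma$. It is therefore zero. So $P\in I(L)$. Let $x$ be the image of $[P]$ in $H(B_1)$.

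By (8), the image of $P_k$ in $B\otimes_{\max}R_k$ lies in the direct summand
$$N_k\otimes_{\max}R_k=N_k\otimes_{\min}R_k.$$
So this image vanishes for every $k$. Thus $P$ maps to zero in $I(B)$, and $x$ maps to zero in $H(B)$.

Now fix $m$ and choose $k>m$. Take the $k$th coordinate, cut down by $e_k$, and apply $\mu_k$. By (8) and (9), this defines a homomorphism $I(B_m)\to\mathbb K(\mathcal H_k)$. It sends the image of $P$ to the projection onto the vectors fixed by all $\lambda_k(g)\rho_k(g)$. A unit vector supported on $\langle z\rangle$ is fixed by these operators. So the projection is nonzero and compact, and has nonzero class in $K_0(\mathbb K(\mathcal H_k))=\mathbb Z$. ∎

### 5.3. Proof of Theorem C(1)

We use the mapping telescope, as in [MN]:
$$T=\{f\in SB:\ f(t)\in B_m\text{ whenever }t\le m\}.$$
Put $U_m=C_0((0,m),B_m)$ and $T_m=T\cap U_m$. The $U_m$ increase and have dense union in $SB$. The $T_m$ are increasing ideals with dense union in $T$. Define
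$$C_m=M(T_m,U_m),\qquad C=M(T,SB).$$
The $C_m$ increase and have dense union in $C$. The algebra $C$ is separable. It is exact because it embeds in the nuclear algebra $C_0([0,\infty)\times(0,\infty))\otimes N$.

*Each $C_m$ is contractible.* For $0\le s\le m-1$ define an endomorphism of $U_m$ by
$$(h_sf)(t)=\begin{cases}f\!\left(\dfrac{m(t-s)}{m-s}\right)&s<t<m,\\[4pt]0&\text{otherwise.}\end{cases}$$
Since $m(t-s)/(m-s)\le t$ for $t\le m$, each $h_s$ preserves $T_m$. Also $h_0=\mathrm{id}$ and $h_{m-1}(U_m)\subset T_m$. Applying $h_s$ pointwise deforms the identity of $C_m$ to a homomorphism that factors through the contractible algebra $M(T_m,T_m)$.

*The algebra $C$ is not KK-contractible.* Put $H_1(X)=H(SX)$. By Lemma 5.1 and Bott periodicity there are compatible isomorphisms
$$H_1(U_m)\cong H(B_m),\qquad H_1(SB)\cong H(B).$$
Since $T_1=U_1$, we may regard the class $x$ of Lemma 5.2 as an element of $H_1(T_1)$. Its image in each $H_1(T_m)$ is nonzero, because its further image in $H_1(U_m)$ is nonzero. By continuity for ideals, its image in $H_1(T)$ is nonzero. But its image in $H_1(SB)$ is zero.

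Thus $T\to SB$ is not a KK-equivalence. Its mapping cone $C$ is therefore nonzero in KK, that is, $KK(C,C)\ne0$. ∎

Note that $K_*(C)=\varinjlim K_*(C_m)=0$.

### 5.4. Proof of Theorem C(2)

Let $A_\infty$ be the unitisation of $c_0(\mathbb Z,C)$, with the shift automorphism $(\tau a)_m=a_{m-1}$. Put
$$A_0=\bigoplus_{m\ge1}C_m\subset c_0(\mathbb Z,C),\qquad A=A_0+\mathbb C1,$$
where $C_m$ sits in coordinate $m$. The algebra $A_0$ is contractible. So $A$ is separable, unital, exact and homotopy equivalent to $\mathbb C$.

Since $C_m\subset C_{m+1}$, the shift restricts to a unital injective endomorphism $\alpha$ of $A$. Moreover $\bigcup_n\tau^{-n}(A)$ is dense in $A_\infty$. Let $E=A$, with left action $\alpha$.

Let $u\in A_\infty\rtimes\mathbb Z$ be the generating unitary with $u^*au=\tau(a)$. The inclusion of $A$ and the map $\xi\mapsto u\xi$ form an injective covariant representation of $E$. It generates the crossed product and admits a gauge action. The gauge-invariant uniqueness theorem [Ka, Theorem 6.4] gives $\mathcal O_E\cong A_\infty\rtimes\mathbb Z$.

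Since $c_0(\mathbb Z,C)\rtimes\mathbb Z\cong C\otimes\mathbb K$, we obtain a split extension
$$0\to C\otimes\mathbb K\to\mathcal O_E\to C(\mathbb T)\to0.$$
It restricts to $0\to A_0\to A\to\mathbb C\to0$, compatibly with the splittings. Taking mapping cones gives a split extension
$$0\to M(A_0,C\otimes\mathbb K)\to M(A,\mathcal O_E)\to M(\mathbb C,C(\mathbb T))\to0.$$
The quotient is $C_0(\mathbb R^2)$, by polar coordinates. The ideal is KK-equivalent to $SC$, since $A_0$ is contractible. Hence
$$\mathcal O_E\sim_{KK}C\oplus C(\mathbb T),\qquad M(A,\mathcal O_E)\sim_{KK}SC\oplus\mathbb C.$$
Using $K_*(C)=0$, we conclude that
$$KK_*(A,C)=0,\qquad KK(\mathcal O_E,C)\cong KK_1(M(A,\mathcal O_E),C)\cong KK(C,C)\neq0.$$

Thus $M(A,\mathcal O_E)$ is not KK-equivalent to $A$. No sequence
$$KK_1(A,C)\to KK_0(\mathcal O_E,C)\to KK_0(A,C)$$
can be exact. Finally, the UCT for $\mathcal O_E$ would force $KK(\mathcal O_E,C)=0$, because $K_*(C)=0$. ∎

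## References

- **[AR]** F. Arici, A. Rennie, *The Cuntz–Pimsner extension and mapping cone exact sequences*, Math. Scand. 125 (2019), 291–319. Statements and numbering refer to arXiv:1605.08593v1.
- **[BJ]** S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983), 875–878.
- **[BHV]** B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.
- **[BO]** N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, American Mathematical Society, 2008.
- **[CPR]** A. Carey, J. Phillips, A. Rennie, *A noncommutative Atiyah–Patodi–Singer index theorem in KK-theory*, arXiv:0711.3028.
- **[CS]** J. Cuntz, G. Skandalis, *Mapping cones and exact sequences in KK-theory*, J. Operator Theory 15 (1986), 163–180.
- **[GMR]** M. Goffeng, B. Mesland, A. Rennie, *Shift-tail equivalence and an unbounded representative of the Cuntz–Pimsner extension*, arXiv:1512.03455.
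- **[Hi]** N. Higson, *A characterization of KK-theory*, Pacific J. Math. 126 (1987), 253–276.
- **[ISW]** A. Ioana, P. Spaas, M. Wiersma, *Cohomological obstructions to lifting properties for full C\*-algebras of property (T) groups*, arXiv:2006.01874.
- **[KPW]** T. Kajiwara, C. Pinzari, Y. Watatani, *Jones index theory for Hilbert C\*-bimodules and its equivalence with conjugation theory*, J. Funct. Anal. 215 (2004), 1–49.
- **[Ka]** T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004), 366–401.
- **[KoK]** M. Kotowski, M. Kotowski, *Random groups and property (T): Żuk's theorem revisited*, J. London Math. Soc. 88 (2013), 396–416.
- **[La]** E. C. Lance, *Hilbert C\*-Modules*, Cambridge University Press, 1995.
- **[MN]** R. Meyer, R. Nest, *The Baum–Connes conjecture via localisation of categories*, Topology 45 (2006), 209–259.
- **[MS]** P. Muhly, B. Solel, *Tensor algebras over C\*-correspondences: representations, dilations, and C\*-envelopes*, J. Funct. Anal. 158 (1998), 389–457.
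- **[Ol]** Y. Ollivier, *A January 2005 Invitation to Random Groups*, Ensaios Matemáticos 10, 2005.
- **[PSST]** Q. Patterson, A. Sierakowski, A. Sims, J. Taylor, *Graded K-theory and K-homology of relative Cuntz–Pimsner algebras and graph C\*-algebras*, arXiv:2005.11921.
- **[Pi]** M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by ℤ*, Fields Inst. Commun. 12 (1997), 189–212.
- **[RRS1]** A. Rennie, D. Robertson, A. Sims, *The extension class and KMS states for Cuntz–Pimsner algebras of some bi-Hilbertian bimodules*, arXiv:1501.05363.
- **[RRS2]** A. Rennie, D. Robertson, A. Sims, *Poincaré duality for Cuntz–Pimsner algebras of bimodules*, arXiv:1804.08114.
- **[Sk]** G. Skandalis, *Une notion de nucléarité en K-théorie (d'après J. Cuntz)*, K-Theory 1 (1988), 549–573.
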